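# A short proof that a monocharged relativistic plasma in one and one-half dimensions does not disperse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Glassey, Pankavich and Schaeffer [1] states that no $L^p$ norm of the charge density decays for the one-species relativistic Vlasov–Poisson system in one space and two momentum dimensions. We prove it by differentiating one nonnegative integral, which starts at zero and cannot increase. The same computation gives an explicit constant. It also shows that all but an arbitrarily small part of the charge stays within bounded distance of the light cone.

## 1. Introduction

For $v=(v_1,v_2)\in\mathbb R^2$ let $\gamma=\sqrt{1+|v|^2}$, and let $a=v_1/\gamma\in(-1,1)$ be the velocity in the $x$ direction. We consider, for $t\ge0$ and $x\in\mathbb R$,

$$
\begin{gathered}
\partial_t f+a\,\partial_x f+E\,\partial_{v_1}f=0,\qquad f(0)=f_0,\\
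\rho=\int f\,dv,\qquad
E(t,x)=\frac12\int_{-\infty}^x\rho(t,y)\,dy-\frac12\int_x^\infty\rho(t,y)\,dy .
\end{gathered}
\tag{RVP}
$$

As in [1], the initial number density $f_0\in C^1_c(\mathbb R^3)$ is nonnegative and not identically zero, and $f$ is the global classical solution. Put $M=\iint f_0\,dv\,dx>0$, and fix $R,\Gamma$ such that

$$|x|\le R\quad\text{and}\quad\gamma\le\Gamma\qquad\text{on }\operatorname{supp}f_0 .$$

**Theorem 1.** *For every $\varepsilon>0$ and $t\ge0$,*

$$
\int_{t-R-2\Gamma^2/\varepsilon}^{\,t+R}\rho(t,x)\,dx\ \ge\ \frac M2-\varepsilon .
\tag{1}
$$

*Consequently, with $\ell=2R+8\Gamma^2/M$,*

$$
\|\rho(t)\|_p\ \ge\ \frac M4\,\ell^{\,1/p-1}\ \ge\ \frac{M}{4\max\{1,\ell\}}
\qquad\text{for all }t\ge0,\ p\in[1,\infty].
\tag{2}
$$

### Previous results

In the nonrelativistic one-dimensional problem, $\|\rho(t)\|_\infty$ decays like $t^{-1}$, as shown by Batt, Kunze and Rein [2]. For (RVP), the existence of a positive lower bound in (2), independent of $t$ and $p$, is the main theorem of Glassey, Pankavich and Schaeffer [1, Theorem 1.1]. Theirs is the only earlier argument for general data that I know of.

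That argument begins with an order-preservation lemma for characteristics, a tool used by Schaeffer [3] in the nonrelativistic case. Two further lemmas, proved by time discretization, follow the points of largest position and of largest momentum in the support. These show that the field at the latter point tends to $M/2$. Monotonicity of the charge in two moving quadrants of phase space, together with an estimate on one characteristic, then keeps an unspecified positive amount of charge near the light cone.

In [4, Theorem 1.3] the same authors prove non-decay for the corresponding Vlasov–Maxwell system by a shorter energy–momentum argument. It applies only to data satisfying two additional inequalities, (4.1) and (4.2) of that paper, and so does not give the theorem for general data.

### What is new

The proof in Section 2 replaces the chain of lemmas in [1] by one identity whose two terms are both nonpositive. It does not compare characteristics, follow extreme points of the support, or take a limit in time.

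The conclusion is also stronger. The constant in (2) is explicit and depends only on $M$, $R$ and $\Gamma$. Estimate (1) and its mirror image account for all but $2\varepsilon$ of the charge. Section 3, which is not needed for Theorem 1, shows that the order $1/\varepsilon$ of the width in (1) is optimal for every solution.

Several ingredients have earlier sources.

- Testing the Vlasov equation with the cumulative charge times the momentum, and then symmetrizing in two momenta, is the method of [5, Section 2]. A version of it appears in the proof of [1, Theorem 1.5], and it is related to Bony's interaction functional [6].
- The quantity $\gamma-v_1$ comes from the light-cone estimates of [7] and [4].
- Proving a pointwise bound by truncation is Stampacchia's classical device.
- The final use of Hölder's inequality is as in [1].

The new ingredient is the weight $h$ below. At each point $(t,x)$ it is a decreasing function of the velocity $a$ alone, and it decreases along trajectories wherever $E>\varepsilon$.

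## 2. Proof of Theorem 1

Write
$$D=\partial_t+a\,\partial_x+E\,\partial_{v_1},\qquad j=\int af\,dv,\qquad m=\sqrt{1+v_2^2}.$$
We use the following immediate consequences of (RVP). Both $f$ and $v_2$ are constant along characteristics, and $|a|<1$. Hence $f\ge0$, and on the support of $f(t)$ we have $|x|\le R+t$ and $m\le\Gamma$. The continuity equation $\partial_t\rho+\partial_xj=0$ gives

$$
E=\frac M2-\int_x^\infty\rho\,dy,\qquad \partial_xE=\rho,\qquad \partial_tE=-j,\qquad\text{so}\qquad DE=a\rho-j .
\tag{3}
$$

Since $f$ has compact support on bounded time intervals, integration by parts gives $\frac d{dt}\iint\Phi f\,dv\,dx=\iint(D\Phi)f\,dv\,dx$ for every $C^1$ function $\Phi(t,x,v)$.

**Step 1: the weight.** Since $m^2=(\gamma-v_1)(\gamma+v_1)$, the function

$$
w=\frac{\gamma-v_1}{m}=\sqrt{\frac{1-a}{1+a}}
$$

is a decreasing function of $a$ alone. The first expression shows that $0<w\le2\gamma$ and $\partial_{v_1}w=-(1-a)/m$. Thus, for a constant $K>0$,

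$$
h=t-x+Kw\qquad\text{satisfies}\qquad Dh=(1-a)\Bigl(1-\frac{KE}{m}\Bigr).
\tag{4}
$$

Take $K=\Gamma/\varepsilon$ and $L=R+2\Gamma^2/\varepsilon$. Then, on the support of $f$, we have $h\le L$ at $t=0$, and $Dh\le0$ wherever $E\ge\varepsilon$.

**Step 2: the monotone integral.** Let $\phi(z)=(z-\varepsilon)_+^2$ and $G(z)=(z-L)_+^2$, where $z_+=\max\{z,0\}$. Both functions are $C^1$ and nondecreasing. Define

$$
J(t)=\iint\phi(E)\,G(h)\,f\,dv\,dx\ \ge 0 .
$$

By Step 1, $J(0)=0$. By (3),

$$
J'(t)=\iint\phi(E)\,G'(h)\,(Dh)\,f\,dv\,dx+\int\phi'(E)\left[\int(a\rho-j)\,G(h)\,f\,dv\right]dx .
\tag{5}
$$

The first term is nonpositive by Step 1. For the second, fix $(t,x)$ and let a star denote evaluation at a second momentum $v_*$. Then $a\rho-j=\int(a-a_*)f_*\,dv_*$, and symmetrizing in $v$ and $v_*$ gives

$$
\int(a\rho-j)\,G(h)\,f\,dv=\frac12\iint(a-a_*)\bigl(G(h)-G(h_*)\bigr)\,ff_*\,dv\,dv_* .
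\tag{6}
$$

This is nonpositive, because at fixed $(t,x)$ the quantity $G(h)$ is a nonincreasing function of $a$. Hence $J'\le0$, and therefore $J\equiv0$.

**Step 3: conclusion.** For $x\le t-L$ we have $h>L$, so $G(h)>0$. The integrand of $J$ is continuous and nonnegative, so $\rho(t,x)=0$ at every such $x$ with $E(t,x)>\varepsilon$. Therefore
$$\partial_x\bigl[\phi(E)\bigr]=\phi'(E)\rho=0\qquad\text{for }x\le t-L.$$
Far to the left, $E=-M/2$ and $\phi(E)=0$. Hence $\phi(E(t,t-L))=0$, that is,

$$
E(t,t-L)\le\varepsilon .
\tag{7}
$$

By (3), and because $\rho(t,x)=0$ for $x>t+R$, this is (1).

For $\varepsilon=M/4$ the interval in (1) has length $\ell$. Hölder's inequality gives $M/4\le\|\rho(t)\|_p\,\ell^{1-1/p}$, which proves (2). $\qquad\blacksquare$

**Remark 1 (interpretation).** By (4), $h$ is the distance by which a particle would finally lag behind the ray $x=t$ if from now on it felt the constant field $m/K$. The region $E>\varepsilon$ contains a fixed amount of charge, so particles enter it only by overtaking others. Identity (6) expresses that each such exchange replaces a particle by a faster one, which has smaller $h$.

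**Remark 2 (the transverse momentum).** The variable $v_2$ enters only through the conserved quantity $m$. The proof is therefore unchanged for any number of transverse momentum components, including none.

For comparison arguments, by contrast, $v_2$ is a real obstacle. Lemma 2.1 in the arXiv version of [1] asserts that characteristics starting with $x\le x^*$, $v_1\le v_1^*$ and $|v_2|\ge|v_2^*|$ keep their spatial order. As stated, this fails for negative momenta. If $x=x^*$, $v=(-1,1)$ and $v^*=(-1,0)$, the initial velocities are $-1/\sqrt3>-1/\sqrt2$, so the order is violated at once. The proof above does not rely on any such ordering.

## 3. Complements

The reflection $f(t,x,v_1,v_2)\mapsto f(t,-x,-v_1,v_2)$ preserves (RVP) and the constants $M,R,\Gamma$. It replaces $E(t,x)$ by $-E(t,-x)$. So (1) also holds on the reflected interval.

For $|x|<t-R$, choose $\varepsilon$ so that $t-L=|x|$. Since $E(t,\cdot)$ is nondecreasing, (7) and its reflection show that the field decays inside the light cone:

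$$
|E(t,x)|\le\frac{2\Gamma^2}{t-R-|x|}\qquad\text{for }|x|<t-R .
$$

Reversing the truncations in Step 2 shows that this dependence on the distance to the cone is sharp.

**Proposition 2.** *The limit $e(y)=\lim_{t\to\infty}E(t,t+y)$ exists for every $y\in\mathbb R$, and*

$$
e(-s)\le\frac{2\Gamma^2}{s-R}\quad(s>R),\qquad\quad
e(-s)\ge\min\Bigl\{\frac M2,\ \frac1{2\Gamma(s+R)}\Bigr\}\quad(s>-R).
\tag{8}
$$

*As $t\to\infty$, each of $\rho(t,\cdot+t)$ and $\rho(t,\cdot-t)$ converges in distributions to a nonnegative measure of mass exactly $M/2$.*

*Proof.* By (3), $\frac{d}{dt}E(t,t+y)=(\rho-j)(t,t+y)\ge0$. Since $|E|\le M/2$, the limit exists, and $E(t,t+y)\le e(y)$. The upper bound in (8) follows from (7) with $L=s$.

For the lower bound, fix $s>-R$ and let $\varepsilon>0$ be smaller than the minimum in (8). Define $h$ and $J$ as before, but now with

$$
K=\frac1\varepsilon,\qquad L=\frac1{2\Gamma\varepsilon}-R>s,\qquad \phi(z)=(\varepsilon-z)_+^2,\qquad G(z)=(L-z)_+^2 .
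$$

Since $w=m/(\gamma+v_1)\ge1/(2\gamma)$, we have $h\ge L$ on the support at $t=0$. Thus $J(0)=0$.

Where $E<\varepsilon$, (4) and $m\ge1$ give $Dh\ge0$. As $G'\le0$, the first term of (5) is nonpositive. Now $G(h)$ is nondecreasing in $a$, so (6) is nonnegative. As $\phi'\le0$, the second term of (5) is nonpositive too. Hence $J\equiv0$, and $h\ge L$ wherever $f>0$ and $E<\varepsilon$.

At such a point with $x\ge t-s$, we get $w\ge\varepsilon(L-s)>0$. Therefore $1-a=2w^2/(1+w^2)\ge c$ there, with $c>0$ independent of $t$. Using $\rho=\partial_xE$ and $E(t,t+R)=M/2>\varepsilon$, we obtain

$$
\begin{aligned}
\frac d{dt}\int_{-s}^RE(t,t+y)\,dy
&=\int_{t-s}^{t+R}\!\!\int(1-a)f\,dv\,dx
\ \ge\ c\int_{t-s}^{t+R}\mathbf 1_{\{E<\varepsilon\}}\,\rho\,dx\\
&=c\,\bigl(\varepsilon-E(t,t-s)\bigr)_+
\ \ge\ c\,\bigl(\varepsilon-e(-s)\bigr)_+ .
\end{aligned}
$$

The integral being differentiated is bounded in $t$, so $e(-s)\ge\varepsilon$. Letting $\varepsilon$ increase to the minimum in (8) proves the lower bound.

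Finally, dominated convergence gives $\rho(t,t+\cdot)=\partial_y[E(t,t+\cdot)]\to e'$ in distributions. The function $e$ is nondecreasing, equals $M/2$ on $[R,\infty)$, and tends to $0$ at $-\infty$ by (8). So $e'$ is a nonnegative measure of mass $M/2$. Reflection gives the statement for $\rho(t,\cdot-t)$. $\qquad\blacksquare$

In particular, let $0<\varepsilon<M/2$ and suppose that $[t-s,t+R]$ contains charge at least $M/2-\varepsilon$ for all $t$. Then $e(-s)\le\varepsilon$, so by (8) this interval has length at least $1/(2\Gamma\varepsilon)$. The order $1/\varepsilon$ in (1) therefore cannot be improved for any solution.
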